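\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true,linkcolor=purple,citecolor=purple]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\supp}{supp}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DL}{\mathcal{D}^{\mathcal{L}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\q}{\boldsymbol{q}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\zero}{\boldsymbol{0}}
\newcommand{\one}{\boldsymbol{1}}

\title{\textbf{The minimum spectral gap of the normalized distance Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

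\begin{abstract}
Let $\partial_2$ be the spectral gap of the normalized distance Laplacian of a connected graph. Johnston and Tait asked for the least value of $\partial_2$ among graphs of order $n$, and Kumar and Patra (2026) conjectured that the balanced complete bipartite graph is the only minimizer. We prove this for every $n\ge 2$: a connected graph of order $n$ satisfies
\[ \partial_2\ge \frac23+\frac{4}{3\left(\lfloor 3n/2\rfloor-2\right)},\]
and equality holds exactly for $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$. More generally, we prove the same bound for all metric spaces with $n\ge4$ points and determine the spaces that attain it.
\end{abstract}

\section{Introduction}

\subsection{Notation and terminology}

Let $X=(V,d)$ be a finite metric space with $n=|V|\ge2$ points. Its \emph{distance matrix} is $\D=(d(u,v))_{u,v\in V}$. The row sum $t(u):=\sum_{v\in V}d(u,v)$ is the \emph{transmission} of $u$. We write $T$ for the diagonal matrix of transmissions and $t_{\max}$ for the largest transmission. The \emph{normalized distance Laplacian} of $X$ is
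\[ \DL:=T^{-1/2}(T-\D)T^{-1/2},\]
and its eigenvalues are $\partial_1\le\partial_2\le\dots\le\partial_n$. The identity
\begin{equation}\label{eq:form}
\y^\top(T-\D)\y=\frac12\sum_{u,v\in V}d(u,v)(y_u-y_v)^2
\end{equation}
shows that $\partial_1=0$ is a simple eigenvalue with eigenvector $T^{1/2}\one$, where $\one$ is the all-ones vector. We call $\partial_2=\partial_2(X)$ the \emph{spectral gap}. It does not change when $d$ is multiplied by a positive constant.

Graphs are finite, simple, connected and of order at least $2$, and they carry the shortest-path metric. We put
\[ B_n:=K_{\lfloor n/2\rfloor,\lceil n/2\rceil},\qquad \tau_n:=\left\lfloor\frac{3n}{2}\right\rfloor-2,\qquad \lambda_n:=\frac23+\frac{4}{3\tau_n}.\]
Thus $\tau_{2m}=3m-2$ and $\tau_{2m+1}=3m-1$. A \emph{rectangle} is a metric space isometric to $\{0,s\}\times\{0,s'\}$ with the $\ell_1$-distance, for some $s,s'>0$.

\subsection{Motivation and main results}

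The spectral study of distance matrices of graphs goes back to Graham--Pollak \cite{GP}; see Aouchiche--Hansen \cite{AHsurvey} and Hogben--Reinhart \cite{HR} for surveys. The distance Laplacian $T-\D$ is due to Aouchiche--Hansen \cite{AH}. Reinhart \cite{R} introduced $\DL$ as the distance analogue of the normalized Laplacian (cf.\ \cite{Chung}).

For the ordinary normalized Laplacian, Aksoy--Chung--Tait--Tobin \cite{ACTT} showed that the least spectral gap of a graph of order $n$ is $(1+o(1))54/n^3$. Johnston--Tait \cite{JT} posed the corresponding problem for $\DL$. Byrne--Johnston--Schildkraut--Tait \cite{BJST} found the least Cheeger constant of $\DL$ for each order. They also proved that $\partial_2\ge(9-4\sqrt2)/7$, and conjectured that $\partial_2\ge 2/3$. Their conjecture was settled by the following theorem.

\begin{theorem}[Kumar--Patra \cite{KP}]\label{thm:KP}
Every connected graph $G$ of order at least $2$ satisfies
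\[\partial_2(G)\ge\frac23+\frac{4}{3\,t_{\max}(G)},\]
and the graphs attaining this bound are the graphs $K_{m,m}$ with $m\ge1$.
\end{theorem}

Since $t_{\max}$ can be quadratic in $n$, Theorem \ref{thm:KP} only places the minimum for order $n$ between $2/3+\Omega(n^{-2})$ and $2/3+O(n^{-1})$. The same paper predicts the exact answer.

\begin{conjecture}[Kumar--Patra {\cite[Conjecture 1.4]{KP}}]\label{conj:KP}
Among connected graphs of order $n$, the only minimizer of $\partial_2$ is $B_n$.
\end{conjecture}

We prove Conjecture \ref{conj:KP} for all $n$, and so answer the question of Johnston--Tait.

\begin{theorem}\label{thm:graph}
Every connected graph $G$ of order $n\ge2$ satisfies
\[\partial_2(G)\ge\lambda_n=\frac23+\frac{4}{3\left(\lfloor 3n/2\rfloor-2\right)},\]
with equality if and only if $G\cong B_n$.
\end{theorem}

The proof uses only the triangle inequality, and it gives the following more general result.

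\begin{theorem}\label{thm:metric}
Every metric space $X$ with $n\ge4$ points satisfies $\partial_2(X)\ge\lambda_n$. For $n\ge5$, equality holds if and only if $X$ is isometric to $B_n$ after rescaling. For $n=4$, equality holds if and only if $X$ is a rectangle.
\end{theorem}

The condition $n\ge4$ is needed: a triangle with sides $1,1,\varepsilon$ has the eigenvalue $1+\varepsilon/(1+\varepsilon)$, which is less than $\lambda_3=4/3$ when $\varepsilon<1/2$. Section \ref{sec:metric} contains the proof of Theorem \ref{thm:metric}, and Section \ref{sec:graph} derives the statements about graphs.

\subsection{Further discussion}

Theorem \ref{thm:graph} also yields the best possible estimate under any upper bound on the transmissions. Apart from the graphs $K_2$ and $K_3$, the next result contains the inequality of Theorem \ref{thm:KP}, and improves it whenever $t_{\max}\not\equiv1\pmod 3$.

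\begin{corollary}\label{cor:transmission}
Let $t\ge3$ be an integer. Put $t^*=t$ if $t\equiv1\pmod3$, and $t^*=t-1$ otherwise. Then
\[\min\{\partial_2(G):t_{\max}(G)\le t\}=\frac23+\frac{4}{3t^*}.\]
\end{corollary}

For a metric space with least positive distance $\delta$, Kumar--Patra \cite{KP} observed that $\partial_2\ge 2/3+4\delta/(3t_{\max})$. For fixed $n$, this bound can be arbitrarily close to $2/3$, whereas the bound in Theorem \ref{thm:metric} depends on $n$ alone. Also, the Cheeger constant $h_G$ of $\DL$ satisfies $\partial_2\le2h_G$. So for even $n$, Theorem \ref{thm:graph} strengthens the sharp inequality $h_G\ge n/(3n-4)$ of Byrne et al.\ \cite{BJST}.

From \cite{KP} we take the idea of splitting a vector into its positive and negative parts, and averaging the triangle inequality with these parts as weights. An unweighted form of this averaging appears in \cite{BJST}. Testing an eigenvector against its positive part is familiar from proofs of Cheeger's inequality \cite{Chung}. The new step is Claim \ref{claim:key}. There we first optimize the weights, in the spirit of Motzkin--Straus \cite{MS}. The first-order conditions then let us use the triangle inequality at each point separately, and this reduces the problem to an inequality in two real variables.

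\section{Proof of Theorem \ref{thm:metric}}\label{sec:metric}

Fix a metric space $X=(V,d)$ with $n\ge4$ points, and write
\[m:=\lfloor n/2\rfloor,\qquad \lambda:=\lambda_n,\qquad \mu:=1-\lambda.\]
Since $\tau_n\ge4$, we have $\mu\ge0$. In Claims \ref{claim:partition}--\ref{claim:structure} we assume that
\begin{equation}\label{eq:assumption}
\partial_2(X)\le\lambda,
\end{equation}
and we deduce that $X$ is one of the spaces listed in the theorem.

For $S\subseteq V$, let $\Delta_S$ be the set of non-negative vectors in $\mathbb{R}^V$ that vanish outside $S$ and have coordinate sum $1$. The set of non-zero coordinates of $\p$ is denoted by $\supp(\p)$. Given a partition $V=P\sqcup Q$ and a number $\rho>0$, define, for $\p\in\Delta_P$ and $\q\in\Delta_Q$,
\begin{equation}\label{eq:Phi}
\Phi_\rho(\p,\q):=\rho\lambda\,\p^\top\D\p+\frac{\lambda}{\rho}\,\q^\top\D\q-\sum_{u\in P,\,v\in Q}d(u,v)\left(2p_uq_v+\rho\mu\,p_u^2+\frac{\mu}{\rho}\,q_v^2\right).
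\end{equation}
Call the partition \emph{tight} if $d(u,w)=d(u,v)+d(v,w)$ whenever $u,w$ are distinct points of one part and $v$ lies in the other part.

We begin by extracting a partition from an eigenvector.

\begin{claim}\label{claim:partition}
There are a partition $V=P\sqcup Q$ with $2\le|P|\le m$, and vectors $\p\in\Delta_P$ and $\q\in\Delta_Q$, such that $\Phi_\rho(\p,\q)\ge0$ for every $\rho>0$.
\end{claim}

\begin{proof}
Let $T^{1/2}\y$ be an eigenvector of $\DL$ for $\partial_2$. Then
\begin{equation}\label{eq:eigen}
\D\y=(1-\partial_2)T\y
\end{equation}
and $\one^\top T\y=0$, so $\y$ has entries of both signs. Replacing $\y$ by $-\y$ if necessary, we may assume that $P:=\{u:y_u>0\}$ has at most $m$ elements. Put $Q:=V\setminus P$. After scaling, $\y=r\p-\q$ with $r>0$, $\p\in\Delta_P$ and $\q\in\Delta_Q$.

By \eqref{eq:assumption}, we have $1-\partial_2\ge\mu$. Multiplying \eqref{eq:eigen} by $\p^\top$ and by $\q^\top$ therefore gives
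\[\p^\top\D\p-r^{-1}\,\p^\top\D\q\ge\mu\,\p^\top T\p,\qquad \q^\top\D\q-r\,\p^\top\D\q\ge\mu\,\q^\top T\q.\]
Moreover,
\[\p^\top T\p=\sum_{u,w\in P}d(u,w)\frac{p_u^2+p_w^2}{2}+\sum_{u\in P,\,v\in Q}d(u,v)p_u^2\ \ge\ \p^\top\D\p+\sum_{u\in P,\,v\in Q}d(u,v)p_u^2,\]
and likewise for $\q$. Hence
\begin{align}
\lambda\,\p^\top\D\p-\mu\sum_{u\in P,\,v\in Q}d(u,v)p_u^2&\ge r^{-1}\,\p^\top\D\q,\label{eq:Pside}\\
\lambda\,\q^\top\D\q-\mu\sum_{u\in P,\,v\in Q}d(u,v)q_v^2&\ge r\,\p^\top\D\q.\label{eq:Qside}
\end{align}
Since $\p^\top\D\q>0$, inequality \eqref{eq:Pside} forces $\p^\top\D\p>0$, and so $|P|\ge2$. Adding $\rho$ times \eqref{eq:Pside} to $\rho^{-1}$ times \eqref{eq:Qside}, we obtain
\[\Phi_\rho(\p,\q)\ge\left(\frac\rho r+\frac r\rho-2\right)\p^\top\D\q\ge0.\qedhere\]
\end{proof}

Fix this partition, and put $a:=|P|$ and $b:=|Q|$. For real $\alpha,\beta>0$, define
\[\varphi_\rho(\alpha,\beta):=\rho\left(2\lambda-\frac{2\lambda+\mu\beta}{\alpha}\right)+\frac1\rho\left(2\lambda-\frac{2\lambda+\mu\alpha}{\beta}\right)-2.\]
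When $\alpha$ and $\beta$ are integers, this is the value of $\Phi_\rho$ for $K_{\alpha,\beta}$ with uniform weights on its two sides. The next claim thus compares $X$ with a complete bipartite graph whose sides have real sizes.

\begin{claim}\label{claim:key}
Let $\lambda\le\rho\le1/\lambda$. Then $\varphi_\rho(\alpha,\beta)\ge0$ for some $(\alpha,\beta)\in(0,a]\times(0,b]$. If, in addition, $\varphi_\rho(a,b)=0$ and $\varphi_\rho<0$ at all other points of $(0,a]\times(0,b]$, then the partition is tight.
\end{claim}

\begin{proof}
In this proof, let $(\p,\q)$ be a maximizer of $\Phi_\rho$ on the compact set $\Delta_P\times\Delta_Q$, and put $W:=\p^\top\D\q>0$. By Claim \ref{claim:partition}, $\Phi_\rho(\p,\q)\ge0$.

Weight can be moved in either direction between two points of $\supp(\p)$. So, by maximality,
\begin{equation}\label{eq:lagrange}
\kappa_P:=\frac12\frac{\partial\Phi_\rho}{\partial p_u}=\rho\lambda(\D\p)_u-\sum_{v\in Q}d(u,v)(q_v+\rho\mu\,p_u)
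\end{equation}
has the same value for all $u\in\supp(\p)$. In the same way, $\kappa_Q:=\frac12\,\partial\Phi_\rho/\partial q_v$ has the same value for all $v\in\supp(\q)$. As \eqref{eq:Phi} is homogeneous of degree $2$ in $(\p,\q)$, Euler's identity gives
\begin{equation}\label{eq:euler}
\kappa_P+\kappa_Q=\Phi_\rho(\p,\q).
\end{equation}

For $u\in\supp(\p)$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
(\D\p)_u\le\sum_{w\in P\setminus\{u\}}\ \sum_{v\in Q}p_wq_v\bigl(d(u,v)+d(v,w)\bigr)=(1-2p_u)(\D\q)_u+W.
\end{equation}
Put
\[R:=\rho\lambda W-\kappa_P,\qquad L(x,z):=(1-\rho\lambda)x+2\rho\lambda+\rho\mu z.\]
The coefficients of $L$ are non-negative because $\rho\le1/\lambda$. Substitute \eqref{eq:triangle} into \eqref{eq:lagrange}, and discard the terms with $q_v=0$. For every $u\in\supp(\p)$, we get
\begin{align}
R&\ge\sum_{v\in Q}d(u,v)\bigl((1-\rho\lambda)q_v+2\rho\lambda\,p_uq_v+\rho\mu\,p_u\bigr)\nonumber\\
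&\ge\sum_{v\in\supp(\q)}d(u,v)\,p_uq_v\,L\!\left(\frac1{p_u},\frac1{q_v}\right).\label{eq:row}
\end{align}
In particular, $R>0$.

Choose a random pair $(u,v)\in\supp(\p)\times\supp(\q)$, each pair having probability $d(u,v)p_uq_v/W$. Define
\[\alpha_0:=\exp\E\log\frac1{p_u},\qquad\beta_0:=\exp\E\log\frac1{q_v},\qquad\alpha:=\min\{\alpha_0,a\},\qquad\beta:=\min\{\beta_0,b\}.\]
By the weighted AM--GM inequality,
\[\E\frac1{p_u}\ge\alpha_0,\qquad\E\frac1{q_v}\ge\beta_0,\qquad\E\,p_u\ge\frac1{\alpha_0},\qquad\E\frac{p_u}{q_v}\ge\frac{\beta_0}{\alpha_0}.\]
Now sum \eqref{eq:row} over $u\in\supp(\p)$, first with weights $1$ and then with weights $p_u$. This gives
\begin{align}
aR\ge|\supp(\p)|\,R&\ge W\,\E\,L\!\left(\frac1{p_u},\frac1{q_v}\right)\ge W L(\alpha_0,\beta_0)\ge WL(\alpha,\beta),\label{eq:sum1}\\
R&\ge W\,\E\left[1-\rho\lambda+2\rho\lambda\,p_u+\rho\mu\frac{p_u}{q_v}\right]\ge\frac{WL(\alpha_0,\beta_0)}{\alpha_0}\ge\frac{WL(\alpha,\beta)}{\alpha_0}.\label{eq:sum2}
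\end{align}
Since $\alpha$ equals $a$ or $\alpha_0$, it follows that $R\ge WL(\alpha,\beta)/\alpha$. Equivalently,
\begin{equation}\label{eq:kappaP}
\kappa_P\le W\left[\rho\left(2\lambda-\frac{2\lambda+\mu\beta}{\alpha}\right)-1\right].
\end{equation}
Since $\rho\ge\lambda$, we may repeat the argument with the two parts interchanged and $\rho$ replaced by $1/\rho$. The distribution of the random pair does not change, so
\begin{equation}\label{eq:kappaQ}
\kappa_Q\le W\left[\frac1\rho\left(2\lambda-\frac{2\lambda+\mu\alpha}{\beta}\right)-1\right]
\end{equation}
with the same $\alpha$ and $\beta$. Together with \eqref{eq:euler}, these inequalities give
\[0\le\Phi_\rho(\p,\q)\le W\varphi_\rho(\alpha,\beta),\]
which proves the first assertion.

Under the additional hypothesis, we must have $(\alpha,\beta)=(a,b)$, with equality in \eqref{eq:kappaP} and \eqref{eq:kappaQ}. Then $aR=WL(a,b)$, so equality holds throughout \eqref{eq:sum1}. As $R>0$, this implies that $\supp(\p)=P$. It also implies that \eqref{eq:row}, and hence \eqref{eq:triangle}, is an equality for every $u\in P$. By symmetry, $\supp(\q)=Q$, and the analogue of \eqref{eq:triangle} is an equality at every point of $Q$. All the triangle inequalities involved were used with positive weights, so each of them is an equality. Thus the partition is tight.
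\end{proof}

Next we show that the partition is balanced.

\begin{claim}\label{claim:balanced}
We have $a=m$.
\end{claim}

\begin{proof}
Take $(\alpha,\beta)$ from Claim \ref{claim:key} with $\rho=1$. Using the AM--GM inequality and then $\alpha\le a$, we find that
\begin{align*}
0\le\varphi_1(\alpha,\beta)&=2(\lambda-\mu)-\frac{2\lambda}{\alpha}-\left(\frac{\mu\beta}{\alpha}+\frac{2\lambda+\mu\alpha}{\beta}\right)\\
&\le2(\lambda-\mu)-\frac{2\lambda}{a}-2\sqrt{\mu^2+\frac{2\lambda\mu}{a}}.
\end{align*}
Hence $\bigl(\lambda(1-1/a)-\mu\bigr)^2\ge\mu^2+2\lambda\mu/a$, which simplifies to $(1-1/a)^2\ge2\mu/\lambda$. Since $\tau_n\ge3m-2$, we obtain
\[\left(1-\frac1a\right)^2\ge\frac{2\mu}{\lambda}=\frac{\tau_n-4}{\tau_n+2}\ge\frac{m-2}{m}.\]
If $2\le a\le m-1$, then $m\ge3$, and the left side is at most $(m-2)^2/(m-1)^2<(m-2)/m$. This is a contradiction.
\end{proof}

\begin{claim}\label{claim:tight}
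If $n\ne5$, then the partition is tight.
\end{claim}

\begin{proof}
We verify the additional hypothesis of Claim \ref{claim:key} for a suitable $\rho$.

(Even order). Here $a=b=m$ and $\lambda=2m/(3m-2)$. Take $\rho=1$. For $0<\alpha,\beta\le m$,
\[\varphi_1(\alpha,\beta)=4\lambda-2-2\lambda\left(\frac1\alpha+\frac1\beta\right)-\mu\left(\frac\beta\alpha+\frac\alpha\beta\right)\le4\lambda-2-\frac{4\lambda}{m}-2\mu=0,\]
with equality exactly when $\alpha=\beta=m$.

(Odd order). Here $a=m\ge3$, $b=m+1$, and
\[\lambda=\frac{6m+2}{9m-3},\qquad\mu=\frac{3m-5}{9m-3}.\]
Take $\rho=3m/(3m-1)$. Then $\rho>1>\lambda$ and
\begin{equation}\label{eq:admissible}
1-\rho\lambda=\frac{3m^2-8m+1}{(3m-1)^2}>0,
\end{equation}
so Claim \ref{claim:key} applies. Substitution gives
\[2\lambda-\frac{2\lambda+\mu b}{a}=\frac1\rho,\qquad2\lambda-\frac{2\lambda+\mu a}{b}=\rho,\]
and hence $\varphi_\rho(a,b)=0$.

The function $(x,z)\mapsto\varphi_\rho(e^x,e^z)$ is a constant minus a non-negative combination of exponentials of linear forms, so it is concave. Its two partial derivatives at $(\log a,\log b)$ are
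\[\frac{\rho(2\lambda+\mu b)}{a}-\frac{\mu a}{\rho b}\qquad\text{and}\qquad\frac{2\lambda+\mu a}{\rho b}-\frac{\rho\mu b}{a}=\frac{3m+4}{9m}-\frac{3m^2-2m-5}{9m^2-6m+1}.\]
The first is positive because $\rho b>a$. The second is positive because the two fractions on the right are greater than $1/3$ and less than $1/3$, respectively. A concave function lies below its tangent planes, so $\varphi_\rho<0$ at every point of $(0,a]\times(0,b]$ other than $(a,b)$.
\end{proof}

Inequality \eqref{eq:admissible} fails for $m=2$. In that case we keep the same choice of $\rho$ and estimate $\Phi_\rho$ directly.

\begin{claim}\label{claim:five}
If $n=5$, then the partition is tight.
\end{claim}

\begin{proof}
Write $P=\{1,2\}$ and $Q=\{3,4,5\}$, and rescale so that $d(1,2)=2$. Take $\p,\q$ from Claim \ref{claim:partition}, and let $\rho=6/5$. Since $\lambda=14/15$ and $\mu=1/15$, we have
\begin{equation}\label{eq:five}
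0\ge-\Phi_\rho(\p,\q)=\sum_{u\in P,\,v\in Q}c_{uv}\,d(u,v)-\frac{112}{25}p_1p_2-\frac{14}{9}\sum_{v<w}q_vq_w\,d(v,w),
\end{equation}
where $c_{uv}:=2p_uq_v+\frac{2}{25}p_u^2+\frac1{18}q_v^2$. Here and below, $v$ and $w$ range over $Q$.

By the triangle inequality, we can write
\[d(1,v)=1+e_v-h_v,\qquad d(2,v)=1+e_v+h_v,\qquad\text{with } e_v\ge0,\ |h_v|\le1.\]
Going from $v$ to $w$ through the better of the points $1$ and $2$ shows that
\begin{equation}\label{eq:route}
d(v,w)\le2+e_v+e_w-|h_v+h_w|.
\end{equation}
Put $\varepsilon:=p_1-p_2$ and $\sigma:=\sum_vq_v^2-\frac13\ge0$. Then
\begin{gather*}
p_1p_2=\frac{1-\varepsilon^2}{4},\qquad\sum_{v<w}q_vq_w=\frac13-\frac\sigma2,\qquad\sum_{v}(c_{1v}+c_{2v})=2+\frac{3}{25}(1+\varepsilon^2)+\frac1{27}+\frac\sigma9,\\
c_{1v}-c_{2v}=2\varepsilon\left(q_v+\frac1{25}\right),\qquad c_{1v}+c_{2v}-\frac{14}{9}q_v(1-q_v)\ge\frac1{25}.
\end{gather*}
Substituting \eqref{eq:route} and these relations into \eqref{eq:five}, we get
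\begin{equation}\label{eq:fiveH}
0\ge-\Phi_\rho(\p,\q)\ge\frac1{25}\sum_ve_v+H(\h),
\end{equation}
where $\h=(h_3,h_4,h_5)$ and
\[H(\h):=\frac{31}{25}\varepsilon^2+\frac53\sigma-2\varepsilon\sum_v\left(q_v+\frac1{25}\right)h_v+\frac{14}{9}\sum_{v<w}q_vq_w|h_v+h_w|.\]

Keep $\p,\q$ fixed and regard $H$ as a function on the cube $[-1,1]^3$. The three planes $h_v+h_w=0$ cut the cube into polytopes, and $H$ is affine on each of them. Every vertex of these polytopes is either $\zero$ or a corner of the cube. Indeed, at a vertex, the coordinates of absolute value less than $1$ must be determined by the equations $h_v+h_w=0$ that hold among them. If there are any such coordinates, this requires all three coordinates and all three equations, and then $\h=\zero$.

We have $H(\zero)=\frac{31}{25}\varepsilon^2+\frac53\sigma\ge0$. At a corner $\h$, put $k:=|\sum_vq_vh_v|\in[0,1]$. There $|h_v+h_w|=1+h_vh_w$, so
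\[\sum_{v<w}q_vq_w|h_v+h_w|=\frac{k^2}{2}+\frac16-\sigma.\]
Completing the square in $\varepsilon$ and dropping the term $\sigma/9$, we obtain
\[H(\h)\ge\frac79k^2+\frac7{27}-\frac{25}{31}\left(k+\frac3{25}\right)^2\ge\frac{28}{27}-\frac{784}{775}>0.\]
The second inequality holds because $7/9<25/31$, so that the middle expression is decreasing in $k$. Taking convex combinations of vertices, we conclude that $H>0$ on $[-1,1]^3\setminus\{\zero\}$.

Now \eqref{eq:fiveH} forces $\h=\zero$, $\sigma=0$ and $e_v=0$ for all $v$, and equality holds throughout \eqref{eq:fiveH}. In particular, all distances between $P$ and $Q$ are $1$. Also, every $q_v$ equals $1/3$, so each inequality \eqref{eq:route} was used with a positive weight and must be an equality. Hence all distances within $Q$ are $2$, and the partition is tight.
\end{proof}

It remains to identify the spaces that have a tight partition, and to compute their spectral gaps.

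\begin{claim}\label{claim:structure}
If $n=4$, then $X$ is a rectangle. If $n\ge5$, then $X$ is isometric to $B_n$ after rescaling.
\end{claim}

\begin{proof}
By Claims \ref{claim:balanced}--\ref{claim:five}, the partition is tight and $a=m\ge2$.

Suppose that $n=4$, with $P=\{1,2\}$ and $Q=\{3,4\}$. Tightness says that
\begin{align*}
d(1,2)&=d(1,3)+d(2,3)=d(1,4)+d(2,4),\\
d(3,4)&=d(1,3)+d(1,4)=d(2,3)+d(2,4).
\end{align*}
Hence $d(1,3)=d(2,4)=:s$, $d(1,4)=d(2,3)=:s'$ and $d(1,2)=d(3,4)=s+s'$. So $X$ is a rectangle.

Suppose that $n\ge5$, so that $b\ge3$. Given $v\in Q$, choose two further points $v',v''\in Q$. For every $u\in P$, tightness gives
\[2d(u,v)=d(v,v')+d(v,v'')-d(v',v'').\]
So $s_v:=d(u,v)$ does not depend on $u$. For distinct $u,w\in P$, we have $d(u,w)=2s_v$, so $s_v$ does not depend on $v$ either. Thus all distances between the parts have a common value $s$, and all distances within a part equal $2s$.
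\end{proof}

\begin{claim}\label{claim:spectra}
We have $\partial_2(B_n)=\lambda_n$ for all $n\ge4$, and every rectangle has spectral gap $\lambda_4=1$.
\end{claim}

\begin{proof}
The matrix $\DL$ is similar to $I-T^{-1}\D$. In $K_{i,j}$, the transmissions on the two sides are $t_1=2i+j-2$ and $t_2=2j+i-2$. Vectors that are supported on one side and have sum zero give the eigenvalues $1+2/t_1$ and $1+2/t_2$, with multiplicities $i-1$ and $j-1$. On vectors that are constant on each side, $I-T^{-1}\D$ acts as
\[\begin{pmatrix}j/t_1&-j/t_1\\-i/t_2&i/t_2\end{pmatrix},\]
whose eigenvalues are $0$ and $j/t_1+i/t_2$. For $B_n$, the latter equals $\lambda_n$. Since $\lambda_n\le1$ for $n\ge4$, it is the spectral gap.

A rectangle with sides $s,s'$ has $T=2(s+s')I$, and its distance matrix has eigenvalues $2(s+s')$, $0$, $-2s$ and $-2s'$. Its spectral gap is therefore $1$.
\end{proof}

By Claim \ref{claim:structure}, only the spaces listed in Theorem \ref{thm:metric} can satisfy $\partial_2\le\lambda_n$. By Claim \ref{claim:spectra}, each of them has $\partial_2=\lambda_n$. This proves Theorem \ref{thm:metric}.

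\section{Proofs of Theorem \ref{thm:graph} and Corollary \ref{cor:transmission}}\label{sec:graph}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
The connected graphs of order $2$ or $3$ are $B_2$, $B_3$ and $K_3$. Their spectra are $\{0,2\}$, $\{0,\frac43,\frac53\}$ and $\{0,\frac32,\frac32\}$, while $\lambda_2=2$ and $\lambda_3=\frac43$. So the theorem holds for $n\le3$.

For $n\ge4$, Theorem \ref{thm:metric} gives the inequality and shows that $B_n$ attains it. If the metric of $G$ is a multiple of the metric of $B_n$, then comparing least distances shows that the factor is $1$, so $G\cong B_n$. If the metric of $G$ is a rectangle, then both sides have length $1$, since otherwise $G$ would have at most two edges. In that case $G\cong B_4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:transmission}]
The stated value is attained by $K_{m,m}$ when $t\in\{3m-2,3m-1\}$, and by $K_{m,m+1}$ when $t=3m$.

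For the lower bound, let $G$ have order $n$ and $t_{\max}(G)\le t$. If $\tau_n\le t^*$, then Theorem \ref{thm:graph} gives the result. Otherwise $\tau_n\ge t$, and so $k:=3n-2t\ge4$. Distinct vertices are at distance at least $1$, so for $\y\perp\one$ identity \eqref{eq:form} gives the standard estimate (cf.\ \cite{AH})
\[\y^\top(T-\D)\y\ge n\|\y\|_2^2\ge\frac nt\,\y^\top T\y.\]
By the Courant--Fischer theorem,
\[\partial_2(G)\ge\frac nt=\frac23+\frac{k}{3t}.\]
If $t\equiv1\pmod3$, we are done. For the other residues, note that $k\equiv t\pmod 3$. If $t\equiv2\pmod 3$, then $k\ge5$ and $t\ge5$. If $t\equiv0\pmod3$, then $k\ge6$ and $t\ge3$. In both cases $k/t\ge4/(t-1)$, as required.
\end{proof}

\section*{AI statement}

The proofs and the text of this paper were produced by an AI system. No step relies on a computer calculation.

\end{document}
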